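\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Arnold diffusion from rest in two coupled rocking blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two identical piecewise smooth oscillators, each with an invisible fold-fold at the origin, joined by a linear spring and forced periodically. The rest state of one such oscillator is Lyapunov stable. We prove that the rest state of the pair is unstable whenever an explicit equation of pendulum type has a transversal heteroclinic solution. With all parameters fixed, there is then a solution that tends to rest as $t\to-\infty$ and grows to a definite amplitude.

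For two rocking blocks under harmonic forcing, this holds for every spring constant, every frequency outside a finite set and every sufficiently small nonzero forcing amplitude. For a weak spring and slow forcing we also find solutions that go from rest to any prescribed level below the overturning threshold. The energy is transferred at nearly simultaneous impacts of the two blocks, and all of these contribute with the same sign to a singularity of the scattering map.
\end{abstract}

\section{Introduction}

Granados, Hogan and Seara \cite{GHS12} extended the Melnikov method to a class of forced piecewise smooth oscillators that contains the rocking block \cite{Hou63,Hog89}. In \cite{GHS14} they asked whether Arnold diffusion \cite{Arn64} occurs when two such oscillators are coupled, and they constructed a scattering map for this purpose. In their setting one block moves along its heteroclinic orbit, so it is about to overturn from the start. In this work we ask whether a weak periodic forcing can set in motion blocks that are \emph{arbitrarily close to rest}.

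For one block it cannot, because KAM tori surround the rest state. For two coupled blocks without forcing it cannot either, because the energy has a strict minimum there. We prove that coupling and forcing together make the rest state unstable (Theorem~\ref{thm:main}). The only nondegeneracy hypothesis concerns a scalar equation for the phase difference of the blocks, and it can be checked by the Melnikov method. We check it for
\begin{equation}\label{eq:blocks}
\ddot x_i=x_i-\sgn(x_i)-\varepsilon\cos\omega t-\mu(x_i-x_j),\qquad\{i,j\}=\{1,2\}.
\end{equation}
If $\omega/\sqrt\mu$ avoids a finite set,  then for every sufficiently small $\varepsilon\ne0$ there is a solution, other than rest, that tends to rest as $t\to-\infty$. For suitable small $\mu$ and $\omega$ such a solution comes as close to the overturning threshold as we wish (Theorem~\ref{thm:blocks}).

Near rest the problem is \emph{a priori stable}. The only small parameter is the amplitude of the motion, and the limiting system is integrable and has no hyperbolicity. In analytic systems of this kind the splitting responsible for diffusion is exponentially small. Diffusion is known for generic perturbations, smooth \cite{KZ20} or analytic \cite{AD26}. Lyapunov instability of elliptic equilibria is known for specially constructed Hamiltonians \cite{Fay23} and in the sense of density \cite{FPSS26}. These results do not decide the stability of a given mechanical model, and they do not apply to discontinuous vector fields. Here the system is given in advance, and no further perturbation of it is made.

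We follow Arnold's scheme of transition chains, expressed through the scattering map of Delshams, de la Llave and Seara \cite{DLS08}. As in \cite{Moe02,GT17,GLS20}, diffusion follows once this map moves the invariant curves of the inner dynamics far enough. The new step is the proof that it does (Theorem~\ref{thm:split}). Changes in the regime of impacts are known to make adiabatic invariants jump \cite{GN08}. We do not compute such jumps. Instead we show that the image of a smooth curve under the scattering map has a discontinuous fourth derivative wherever the blocks impact together. The symplectic structure gives an exact formula for the discontinuities, and they all have the same sign. A function with such singularities cannot be smaller than a fixed power of the amplitude, whereas the gaps between KAM curves are smaller than every power.

In \S\ref{sec:system} we describe the system, the phase equation and the impact map. In \S\ref{sec:tori} we construct invariant tori and their whiskers, and in \S\ref{sec:split} we bound the splitting of the whiskers from below. Instability is proved in \S\ref{sec:inst}, and \S\ref{sec:example} deals with the rocking blocks.

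\section{System description}\label{sec:system}

\subsection{General system definition}

We consider the system
\begin{equation}\label{eq:system}
\ddot x_i=-\partial_xV(x_i,\omega t)-\mu(x_i-x_j),\qquad\{i,j\}=\{1,2\},
\end{equation}
with $\mu,\omega>0$, and we write $y_i=\dot x_i$. The potential is $V(x,\vartheta)=V^\pm(x,\vartheta)$ for $\pm x\ge0$. The functions $V^\pm$ are $C^\infty$ and $2\pi$-periodic in $\vartheta$, and $V^\pm(0,\vartheta)=0$.

We call the oscillators \emph{blocks}. An \emph{impact} of block $i$ is a zero of $x_i$. It is \emph{upward} if $y_i>0$ and \emph{downward} if $y_i<0$. We only construct solutions whose impacts are all of these two types. Such solutions are unique and depend continuously on their initial conditions.

The \emph{frozen block} is the equation $\ddot x=-\partial_xV(x,\vartheta)$ with $\vartheta$ constant. We use the following hypotheses.
\begin{enumerate}[C.1]
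\item $g_\pm(\vartheta):=\pm\partial_xV^\pm(0,\vartheta)>0$ for all $\vartheta$.
\item For every $\vartheta$, the origin of the frozen block is surrounded by a continuous family of periodic orbits enclosing the areas $0<I\le I_1$. Each has one upward and one downward impact per period, and the period $\alpha(I,\vartheta)$ satisfies $\partial_I\alpha>0$.
\end{enumerate}
By C.1 the \emph{rest state} $x_i=y_i=0$ is a solution in the sense of Filippov. The scaling below shows that C.1 implies C.2 when $I_1$ is small. The \emph{action} of a block is the area $I$ enclosed by the frozen orbit through its current state.

\subsection{The phase equation}

Put
\[
\nu=\omega/\sqrt\mu,\qquad s=\sqrt\mu\,t,
\]
so that $\vartheta=\nu s$. To study actions close to $\delta^3$ we substitute $(x,y,t)=(\delta^2\hat x,\delta\hat y,\delta\tau)$ and drop the hats. This gives
\begin{equation}\label{eq:scaled}
\frac{d^2x_i}{d\tau^2}=-(\partial_xV)(\delta^2x_i,\nu s)-\sigma^2(x_i-x_j),\qquad\frac{ds}{d\tau}=\sigma,
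\end{equation}
where $\sigma=\delta\sqrt\mu$, and the actions are now close to $1$. We treat $\delta$ and $\sigma$ as independent parameters. Each smooth piece of \eqref{eq:scaled} depends smoothly on them, up to $\delta=0$ and $\sigma=0$. For $\delta=0$ the potential is $g_\pm|x|$, and $\alpha$ is proportional to $I^{1/3}$.

Let $q(\tau)$ be the frozen periodic solution of action $I$ of the scaled block. Let $\alpha$ be its period and $\beta$ the fraction of the period spent in $x>0$. Define
\begin{equation}\label{eq:mU}
m=\frac{\alpha^2}{\partial_I\alpha},\qquad U(\varphi)=\frac1\alpha\int_0^\alpha\big(q(\tau)-q(\tau-\alpha\varphi)\big)^2d\tau .
\end{equation}
These quantities depend on $(I,\nu s,\delta)$. The \emph{phase equation} is
\begin{equation}\label{eq:phase}
\frac{d\varphi}{ds}=\frac pm,\qquad\frac{dp}{ds}=\partial_\varphi U .
\end{equation}
The function $U$ is even and $1$-periodic. It is positive for $0<\varphi<1$, and $\partial_\varphi^2U(0)>0$. It is $C^4$ in all its variables. Indeed, $q''$ is piecewise smooth, so the $n$-th Fourier coefficient of $q$ has parameter derivatives of order $k$ of size $O(|n|^{k-3})$. Hence the terms of the Fourier series of $U$ have derivatives of order $k$ of size $O(|n|^{k-6})$.

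We say that the level $\delta^3\ge0$ is \emph{split} if \eqref{eq:phase}, with $I=1$, has a solution such that
\begin{enumerate}[H.1]
\item $0<\varphi(s)<1$ for all $s$, $\varphi(-\infty)=0$ and $\varphi(+\infty)=1$;
\item the variational equation along it has no nonzero bounded solution;
\item it meets the curves $\varphi=\beta(s)$ and $\varphi=1-\beta(s)$ transversally.
\end{enumerate}
Whether the level $0$ is split depends only on $g_\pm$ and $\nu$. The corresponding equation is written explicitly in \S\ref{sec:eqs}.

Until the end of \S\ref{sec:chains} we work with \eqref{eq:scaled}, with $\nu$ fixed, $I$ near $1$ and $\delta$ near a fixed value $\delta_0\in[0,I_1^{1/3}]$. Positive constants $c,C$ do not depend on $(\delta,\sigma)$. Limits and the symbol $o(1)$ refer to $(\delta,\sigma)\to(\delta_0,0)$. Expansions in $\sigma$ of smooth maps hold in every $C^k$ norm on compact sets.

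\subsection{Poincar\'e impact map}

For a single block, let $f$ send the values of $s$ and $E=y^2/2$ at an upward impact to their values at the next one. The map $f$ is exact symplectic for $ds\wedge dE$. Denote the scaled potential again by $V$. Since $\partial_EI=\alpha$ and $\partial_sI=-\int_0^\alpha\partial_sV\,d\tau$, we have
\begin{equation}\label{eq:f}
f=\mathrm{id}+\sigma(\partial_EI,-\partial_sI)+O(\sigma^2).
\end{equation}
In the variables $(s,I)$ this reads $f=(s+\sigma\tilde\alpha,\,I+\sigma^2R)$, where $\tilde\alpha=\alpha+O(\sigma)$ and $R$ are smooth.

For two blocks we \emph{mark} one upward impact of each. Let $(s,I)$ be the slow time and the action of block 1 at its mark. Let the mark of block 2 occur a fast time $\alpha(I,\nu s)\varphi$ later, with action $I+\sigma p$. Put $z=(s,I,\varphi,p)$. The \emph{impact map} $P$ moves both marks to the next upward impacts. We only use bounded values of $p$.

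The formula for $P$ depends on the order in which the impacts of the two blocks occur. Given an order, we follow each smooth vector field in turn until the next prescribed impact, and we allow small negative flight times. We call the result a \emph{formal solution}. It is a true solution when no flight time is negative.

\begin{lem}\label{lem:P}
Each of the finitely many orders defines a smooth map
\[
P_j=\mathrm{id}+\sigma X_j+O(\sigma^2)
\]
near the set where that order occurs for $\sigma=0$. On that set, the smooth vector field $X_j$ equals
\[
X=\alpha\cdot\big(1,\;0,\;p/m,\;\partial_\varphi U\big).
\]
\end{lem}

\begin{proof}
Replace the spring constant $\sigma^2$ by an independent parameter $\kappa$. For $\kappa=0$ the blocks are independent and the order plays no role. The times and actions at the marks are then local coordinates, because the impacts are transversal. By the implicit function theorem, for small $\kappa$ and a given order they determine a formal solution. The new times and actions are smooth functions of the old ones and of $(\delta,\sigma,\kappa)$.

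Now put $\kappa=\sigma^2$. Then $s$ increases by $\sigma\alpha+O(\sigma^2)$, and $I$ changes by $O(\sigma^2)$. The delay $L=\alpha\varphi$ increases by
\[
\tilde\alpha(s+\sigma L,I+\sigma p)-\tilde\alpha(s,I)+O(\sigma^2)=\sigma(L\,\partial_s\alpha+p\,\partial_I\alpha)+O(\sigma^2),
\]
and $\alpha$ increases by $\sigma\alpha\,\partial_s\alpha+O(\sigma^2)$. Thus $\varphi$ increases by $\sigma\alpha p/m+O(\sigma^2)$.

The values of $R$ for the two blocks differ by $O(\sigma)$. The spring adds $\sigma^2\alpha\int(x_j-x_i)y_i\,d\tau+O(\sigma^3)$ to the action of block $i$. Here the integral is taken over one period of the motion for $\sigma=0$, which is $x_1=q(\tau)$, $x_2=q(\tau-\alpha\varphi)$. Hence $p$ increases by
\[
\sigma\alpha\int_0^\alpha(x_1-x_2)(y_1+y_2)\,d\tau+O(\sigma^2)=2\sigma\alpha\int_0^\alpha x_1y_2\,d\tau+O(\sigma^2).
\]
By \eqref{eq:mU} this is $\sigma\alpha\,\partial_\varphi U+O(\sigma^2)$. The division by $\sigma$ in the definition of $p$ preserves smoothness, because the numerator vanishes at $\sigma=0$.
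\end{proof}

The orbits of $X$ are those of the phase equation. For $\sigma=0$ the blocks impact together in the same direction when $\varphi$ is an integer. They impact together in opposite directions when $\varphi=\beta$ or $\varphi=1-\beta$. Near these two values the delays between the impacts concerned are, on each smooth piece,
\begin{equation}\label{eq:lags}
\alpha(\varphi-\beta)+O(\sigma)\qquad\text{and}\qquad\alpha(\varphi-1+\beta)+O(\sigma).
\end{equation}

Let $H$ be the continuous Hamiltonian of \eqref{eq:scaled}, and put
\[
\Theta=y_1dx_1+y_2dx_2-H\,d\tau,\qquad\Omega=d\Theta .
\]
The form $\Omega$ vanishes on surfaces made of solutions. It is therefore preserved by transport along solutions, whether true or formal. We regard $z$ as the point of the extended phase space at the mark of block 1, so that $\Theta$ and $\Omega$ are also forms in $z$.

\section{Invariant tori and their whiskers}\label{sec:tori}

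\subsection{Invariant circles of one block}

By an \emph{invariant circle} we mean a non-contractible simple closed curve that is invariant under $f$ and on which $f$ is conjugate to an irrational rotation. Distinct invariant circles are disjoint.

We use the small twist theorem \cite{Mos62,Her83,Ort96} in the following form. There are $k$ and $\epsilon_0>0$ with this property. Let
\[
(u,v)\mapsto\big(u+a+b(v+F_1),\;v+bF_2\big)
\]
be an embedding of $\RR/\mathbb Z\times[0,1]$ with the intersection property, where $a\in\RR$, $0<|b|\le1$ and $\|F_i\|_{C^k}\le\epsilon_0$. Then it has an invariant graph on which it is conjugate to an irrational rotation. For an earlier use of KAM theory in a discontinuous oscillator see \cite{KKY97}.

\begin{lem}\label{lem:KAM}
For small $\sigma$ there is a function $J=I+O(\sigma)$ on the annulus, and a function $\theta=\int_0^s ds/\alpha+O(\sigma)$ on its universal cover, such that
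\begin{equation}\label{eq:nf}
d\theta\wedge dJ=ds\wedge dE,\qquad f(\theta,J)=(\theta+\sigma,J)+O(\sigma^{50}).
\end{equation}
Every band $j\le J\le j+\sigma^{23}$ with $j$ near $1$ contains an invariant circle. On every invariant circle that meets this region, $J$ varies by $O(\sigma^{23})$.
\end{lem}

\begin{proof}
We interpolate $f$ by a flow in the usual way. By \eqref{eq:f}, it agrees up to $O(\sigma^2)$ with the time-$\sigma$ map of the Hamiltonian $I$. Suppose that it agrees up to $O(\sigma^k)$ with the time-$\sigma$ map of a Hamiltonian $J$. Both maps are exact, so the coefficient of $\sigma^k$ in their difference is the vector field of a single-valued Hamiltonian. Adding $\sigma^{k-1}$ times this function to $J$ improves the error to $O(\sigma^{k+1})$. We stop at order $50$ and take $\theta$ to be the time along the flow of $J$, measured from $s=0$.

The level curves of $J$ have period $\Pi(J)=\oint ds/\alpha+O(\sigma)$, and $\Pi'\le-c$ by C.2. Put $u=\theta/\Pi(J)$ and $J=j+\sigma^{23}v$. Then $f$ has the form required by the small twist theorem, with $b$ of order $\sigma^{24}$ and $F_i=O(\sigma^3)$. The intersection property follows from exactness. The last assertion holds because no invariant circle can cross the ones just found.
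\end{proof}

\subsection{Stable and unstable manifolds}\label{sec:whiskers}

Let $P_0$ be the smooth map of Lemma~\ref{lem:P} for the order in which each impact of block 1 is closely followed by the same impact of block 2. It is defined for small $|\varphi|$. The spring is inactive when the blocks move together. Hence
\[
\Lambda=\{\varphi=p=0\}
\]
is invariant, and $P_0|_\Lambda=f$.

The linearization of \eqref{eq:phase} at $\varphi=p=0$ has positive off-diagonal coefficients. Its monodromy matrix therefore has positive entries and determinant $1$. So it is hyperbolic, with $\varphi p>0$ on the unstable direction and $\varphi p<0$ on the stable one. The flow of $X_0$ is a skew product over the flow $\dot s=\alpha$, $\dot I=0$, whose derivative grows at most linearly with time.

Take $M$ large and put $F=P_0^{\lfloor M/\sigma\rfloor}$. By Lemma~\ref{lem:P}, $F$ converges near $\Lambda$, in every $C^k$ norm, to the time-$M$ map of $X_0$. We modify the maps for $I$ away from $1$ so that $I$ becomes an angle. This is harmless, because the points of $\Lambda$ that we use are trapped between invariant circles near $I=1$.

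We apply the theory of normal hyperbolicity \cite{Fen71,Fen77,HPS77}. It states that, if the normal rates of a compact invariant manifold dominate a high enough power of the tangential rates, then its local stable and unstable manifolds and their strong fibrations are $C^k$. Moreover they depend continuously, in $C^k$, on a sufficiently smooth map. Straightening them gives coordinates $(\zeta,\xi,\eta)$, with $\zeta\in\Lambda$, in which $\Lambda=\{\xi=\eta=0\}$ and, for $|\xi|,|\eta|\le d_0$,
\begin{equation}\label{eq:Fen}
F(\zeta,\xi,\eta)=\big(F|_\Lambda(\zeta)+O(\xi\eta),\;\lambda_u\xi,\;\lambda_s\eta\big).
\end{equation}
Here $\lambda_u$ and $\lambda_s$ are functions with $\lambda_u\ge\lambda>1$ and $0<\lambda_s\le\lambda^{-1}$. The maps $F|_\Lambda^{\pm1}$ have Lipschitz constant at most $\lambda^{1/10}$. The changes of coordinates and their inverses are bounded in $C^6$ and converge in $C^1$.

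The manifolds $W^u=\{\eta=0\}$ and $W^s=\{\xi=0\}$ are fibred by the leaves $\zeta=\text{const}$. A leaf is characterized by the rate at which its orbits approach the orbit of $\zeta$. So the fibrations are invariant under $P_0$ and do not depend on the scaling or on the coordinates. As in \cite{DLS08}, in terms of $\zeta=(\theta,J)$ we have
\begin{equation}\label{eq:Omega}
\Omega=\frac2\sigma\,d\theta\wedge dJ\qquad\text{on }W^u\text{ and on }W^s .
\end{equation}
Indeed, this holds on $\Lambda$, where $\Theta=-2E\,ds/\sigma$. Both sides are invariant under $F$. On a pair of tangent vectors iterated $n$ times towards $\Lambda$, they differ by $O(\lambda^{-n/2})$.

Orient the coordinates so that $\partial_\xi\varphi>0$ and $\partial_\eta\varphi>0$. The sector $\xi,\eta\ge0$ is locally invariant under $P_0$, and $|p|\le C\varphi$ in it. The delays between corresponding impacts of the two blocks vanish on $\Lambda$, so they equal $\alpha\varphi+O(\sigma(|\varphi|+|p|))$. They are thus non-negative in the sector, and \emph{orbits of $P_0$ in the sector are true solutions}.

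We need the following version of the inclination lemma (compare \cite{Sab15}).

\begin{lem}\label{lem:incl}
Let $\gamma$ be an invariant circle. Let a $C^1$ arc cross $W^s$ transversally at $(\bar\zeta,0,\bar\eta)$, with $\bar\zeta\in\gamma$ and $0<\bar\eta<d_0$. Then every point $(\zeta_*,\xi_*,0)$ with $\zeta_*\in\gamma$ and $0<\xi_*<d_0$ is a limit of arbitrarily high iterates of points of the arc, along orbits that stay in the sector.
\end{lem}

\begin{proof}
By continuity, for each large $n$ the arc contains a point whose iterates $(\zeta_k,\xi_k,\eta_k)$ under $F$ satisfy $0<\xi_0<\dots<\xi_n=\xi_*$. By \eqref{eq:Fen}, $\xi_k\le d_0\lambda^{k-n}$ and $0<\eta_k\le d_0\lambda^{-k}$. Transversality gives $|\zeta_0-\bar\zeta|=O(\lambda^{-n})$. At each step the term $O(\xi\eta)$ adds an error $O(\lambda^{-n})$. Hence
\[
|\zeta_k-F^k(\bar\zeta)|=O(n\lambda^{-9n/10}),\qquad0\le k\le n.
\]
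Since $F$ is minimal on $\gamma$, we can let $n\to\infty$ along a sequence with $F^n(\bar\zeta)\to\zeta_*$.
\end{proof}

\section{Splitting of the separatrices}\label{sec:split}

\subsection{Simultaneous impacts}

Suppose that a solution of \eqref{eq:scaled} has $x_1=x_2=0$ and $y_1y_2\ne0$ at some instant. Let $\Delta_i$ be the jump of the force on block $i$. With $G=g_++g_-$, we have $\Delta_i=-G$ at an upward impact and $\Delta_i=G$ at a downward one.

Let $\Phi$ be the flow map from a fixed time shortly before this instant to a fixed time shortly after it. For a nearby initial state, let $\tau_i$ be the zero of $x_i$ when both blocks keep their incoming forces. The delay $\ell=\tau_2-\tau_1$ is a smooth function of the initial state. Let $\Phi^{12}$ and $\Phi^{21}$ be the smooth maps given by the formal solutions in which block 1, or block 2, switches first. Then $\Phi=\Phi^{12}$ for $\ell\ge0$ and $\Phi=\Phi^{21}$ for $\ell\le0$. We write $\ell_+=\max(\ell,0)$.

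\begin{lem}\label{lem:double}
There is a smooth vector function $Z$ such that $\Phi=\Phi^{21}+(\ell_+)^4Z$. At points with $\ell=0$,
\begin{equation}\label{eq:kick}
\Omega(D\Phi\,v,Z)=\frac{\sigma^2\Delta_1\Delta_2}{24}\,d\ell(v)\qquad\text{for every vector }v .
\end{equation}
The map $\Phi$ and the two impact times are $C^3$.
\end{lem}

\begin{proof}
We first switch the forces at the prescribed times $\tau_1$ and $\tau_2$, and show that the order affects the result only by $O(\ell^5)$. Let $A$ be the solution with the incoming forces. Let $B$ be the smooth solution with only the force of block 1 switched that has the state of $A$ at time $\tau_1$. Define $C$ in the same way for block 2 and time $\tau_2$.

Between $\tau_1$ and $\tau_2$, we have $B_1-A_1=\frac12\Delta_1(\tau-\tau_1)^2+O(\ell^3)$, and similarly for $C_2-A_2$. Integrating the spring force twice gives
\begin{equation}\label{eq:cross}
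\begin{aligned}
B_2-A_2&=\tfrac1{24}\sigma^2\Delta_1(\tau-\tau_1)^4+O(\ell^5),\\
C_1-A_1&=\tfrac1{24}\sigma^2\Delta_2(\tau-\tau_2)^4+O(\ell^5).
\end{aligned}
\end{equation}
The spring is linear, so on this interval $B+C-A$ solves the equations with both forces switched, up to an error $O(\ell^4)$. It has the state of $B$ at $\tau_2$ and the state of $C$ at $\tau_1$. Hence the outgoing solutions for both orders agree with it up to $O(\ell^5)$, in position and in velocity.

We now correct the switching times. By \eqref{eq:cross}, in $\Phi^{12}$ block 1 switches at $\tau_1$ and block 2 at
\[
\tau_2-\frac{\sigma^2\Delta_1\ell^4}{24\,y_2}+O(\ell^5).
\]
The same holds for $\Phi^{21}$ with the indices exchanged. In particular the impact times are $C^3$. Postponing the switch of block $i$ by a time $d=O(\ell^4)$ changes the outgoing solution, evaluated at time $\tau_1$, by $-\Delta_id\,\partial_{y_i}+O(\ell^5)$. At that time the outgoing solutions of $\Phi^{12}$ and $\Phi^{21}$ therefore differ by
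\[
\frac{\sigma^2\Delta_1\Delta_2}{24}\,\ell^4\Big(\frac1{y_2}\partial_{y_2}-\frac1{y_1}\partial_{y_1}\Big)+O(\ell^5).
\]
At the instant of a simultaneous impact, $d\ell=dx_1/y_1-dx_2/y_2\ne0$. So the smooth map $\Phi^{12}-\Phi^{21}$ is divisible by $\ell^4$. At fixed time $\Omega=\sum dy_i\wedge dx_i$, and variations of the positions are continuous across an impact. This gives \eqref{eq:kick}.
\end{proof}

\subsection{The scattering map}

Assume from now on that the level $\delta_0^3$ is split. We take $s\in\RR$ and regard the solution in H.1 as an orbit of $X$. Choose on it a point $z_-$ with $\varphi$ close to $0$, and a point with $\varphi$ close to $1$ that is reached after a time $M'$.

For $z$ in a small fixed neighbourhood of $z_-$, define $\TT(z)$ as follows. Apply $P$ to $z$ a total of $\lfloor M'/\sigma\rfloor$ times. Then move the mark of block 1 to its next upward impact, and exchange the names of the blocks. This last operation is smooth, preserves $\Omega$, and converges to the symmetry $(\varphi,p)\mapsto(1-\varphi,-p)$ of $X$. Thus $\TT$ returns to the neighbourhood of $\Lambda$ where \eqref{eq:Fen} holds. It commutes with $P_0$, because both maps only move marks along the same solution.

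\begin{lem}\label{lem:T}
The map $\TT$ is $C^3$. It converges in $C^1$ to the time-$M'$ map of $X$ followed by the symmetry. On each set where the order of all the impacts is fixed, it coincides with a smooth map whose derivatives up to order five are $O(1)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:P} and Gronwall's inequality, the iterates converge to orbits of $X$. All their impacts are therefore transversal, and $\varphi$ stays away from $0$ and $1$. Locally, $\TT$ is a composition of smooth maps and of maps $\Phi$ from Lemma~\ref{lem:double}. So it is $C^3$.

For a fixed order, $\TT$ consists of $O(1/\sigma)$ maps of the form $\mathrm{id}+O(\sigma)$ in $C^5$, followed by the exchange. The chain rule and Gronwall's inequality bound its derivatives.

By H.3, only $o(1/\sigma)$ steps occur within $o(1)$ of $\varphi=\beta$ or $\varphi=1-\beta$. At the other steps, $DP_j=\mathrm{Id}+\sigma DX+O(\sigma^2)$. So $D\TT$ converges uniformly on the interiors of the finitely many closed sets of fixed order. The union of these interiors is dense, and $D\TT$ is continuous.
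\end{proof}

The same argument applies to the delays \eqref{eq:lags} at the $k$-th step. As functions of the initial point they are $C^1$. Up to $o(1)$ in $C^1$, they equal $\alpha(\varphi-\beta)$ or $\alpha(\varphi-1+\beta)$ evaluated at time $k\sigma$ along the flow of $X$.

In the limit, the leaves lie in the planes where $(s,I)$ is constant. By H.2, the image of the unstable leaf through $z_-$ crosses $W^s$ transversally. Let $\mathcal O$ be a small fixed neighbourhood in $\Lambda$ of the base point of that leaf. By the implicit function theorem, for $\zeta\in\mathcal O$ there is a locally unique $\xi(\zeta)>0$ such that
\begin{equation}\label{eq:S}
\TT\big(\zeta,\xi(\zeta),0\big)=\big(S(\zeta),0,\eta(\zeta)\big),\qquad\eta(\zeta)>0 .
\end{equation}
The crossing is uniformly transversal. This defines the \emph{scattering map} $S$. It is $C^3$, it commutes with $f$ by uniqueness, and it converges in $C^1$ to the translation $(\theta,J)\mapsto(\theta+M',J)$.

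Fix a rectangle in $\mathcal O$, in the coordinates $(\theta,J)$, centred on $J=1$. The image under $S$ of its segment $J=j$ is a graph $J=j+h(\theta)$.

\begin{thm}\label{thm:split}
Assume that the level $\delta_0^3$ is split. There are $c,\rho,\sigma_0>0$ such that, for $|\delta-\delta_0|<\rho$, $|j-1|\le2\rho$ and $0<\sigma<\sigma_0$,
\[
\max h\ge c\,\sigma^{22},\qquad\min h\le-c\,\sigma^{22}.
\]
\end{thm}

\begin{proof}
Let $z(u)$ be the point $(\zeta,\xi(\zeta),0)$ with $\zeta=(u,j)$. Write $S(u,j)=(\theta^+(u),J^+(u))$, and let primes denote derivatives in $u$. Then $(\theta^+)'=1+o(1)$.

\emph{Step 1: the singular points.} The curve $z(u)$ converges in $C^1$ to a heteroclinic orbit of $X$, parametrized by its time. If $\rho$ is small, this orbit satisfies H.3. Consider any delay $\ell(u)$ between opposite impacts that occurs in $\TT(z(u))$. By the comment after Lemma~\ref{lem:T},
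\[
|\ell'(u)|\ge c\qquad\text{whenever }|\ell(u)|\le c .
\]
So only finitely many values of $u$ give a simultaneous impact. We call them \emph{singular}.

There is a singular value within $O(\sigma)$ of the midpoint of the segment. Indeed, along the orbit of the midpoint, $\varphi-\beta$ changes sign in steps of size $O(\sigma)$. Hence one of the delays is $O(\sigma)$ there, and it has a zero nearby.

The function $h$ is $C^3$. Between singular values, Lemma~\ref{lem:T} and the uniform transversality in \eqref{eq:S} give $|h^{(5)}|\le C$.

\emph{Step 2: the jumps.} Fix a singular value, and let $[\,\cdot\,]$ denote the jump of the fourth derivative there. For a $C^3$ curve $w(u)$, the jump $[w]$ transforms as a tangent vector under smooth maps. So the number $\Omega(w',[w])$ is preserved by smooth maps that preserve $\Omega$. Across a simultaneous impact, Lemma~\ref{lem:double} gives
\[
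[\Phi\circ w]=D\Phi\,[w]+24\,(\ell')^4\sgn(\ell')\,Z .
\]
By \eqref{eq:kick}, the number then changes by $\sigma^2\Delta_1\Delta_2|\ell'|^5$. All the simultaneous impacts in $\TT$ are in opposite directions, so $\Delta_1\Delta_2=-G^2$ at each of them.

We evaluate the number at both ends using \eqref{eq:Omega}. At the start, $[z]$ is tangent to an unstable leaf, so the number is zero. At the end it equals
\[
\frac2\sigma\Big((\theta^+)'[J^+]-(J^+)'[\theta^+]\Big)=\frac2\sigma\big((\theta^+)'\big)^5\,[h],
\]
because $J^+=j+h(\theta^+)$. Therefore
\begin{equation}\label{eq:jump}
[h]=-\frac{\sigma^3}{2\big((\theta^+)'\big)^5}\sum G^2|\ell'|^5\le-c\,\sigma^3 ,
\end{equation}
where the sum runs over the simultaneous impacts of the orbit.

\emph{Step 3: $h$ is not small.} Let $\theta_*$ be the image of a singular value near the midpoint. Take a smooth function $\chi_0\ge0$, supported in $[-1,1]$, with $\chi_0(0)=1$. Put $\chi(\theta)=\chi_0((\theta-\theta_*)/\sigma^4)$.

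As a distribution, $h^{(5)}$ is a bounded function plus the negative point masses \eqref{eq:jump}. Hence
\[
\int h\,\chi^{(5)}d\theta=-\langle h^{(5)},\chi\rangle\ge c\,\sigma^3-C\sigma^4 .
\]
Since $|\chi^{(5)}|\le C\sigma^{-20}$, on the interval $N=[\theta_*-\sigma/2,\theta_*+\sigma/2]$ we obtain
\begin{equation}\label{eq:L1}
\int_N|h|\,d\theta\ge c\,\sigma^{23}.
\end{equation}

\emph{Step 4: $h$ has almost zero mean.} Let $\Gamma$ be an arc joining a point to its image under $P_0$. Close it with the solution between these two points, run backwards, and let $\mathcal A(\Gamma)$ be the integral of $\Theta$ along this loop. Suppose that $\Gamma$ is deformed through arcs of the same kind. By Stokes' theorem, $\mathcal A$ changes by the integral of $\Omega$ over the surface swept by $\Gamma$, since the rest of the loop sweeps a surface made of solutions.

Start with such an arc $\Gamma\subset\mathcal O$. Slide it along the unstable leaves to the surface $\xi=\xi(\zeta)$, transport it by $\TT$, and slide it along the stable leaves to $S(\Gamma)$. The two slidings do not change $\mathcal A$, by \eqref{eq:Omega}. Neither does $\TT$, which consists of transport along solutions and the exchange of the blocks. So $\mathcal A(S(\Gamma))=\mathcal A(\Gamma)$.

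Let $\Gamma_0$ be the straight segment, in $(\theta,J)$, between the initial points of $\Gamma$ and $S(\Gamma)$. We now deform $\Gamma$ into $S(\Gamma)$ inside $\Lambda$, moving the initial point along $\Gamma_0$. It follows that $\oint J\,d\theta=0$ around the quadrilateral with sides $\Gamma$, $f(\Gamma_0)$, $S(\Gamma)$, $\Gamma_0$.

By \eqref{eq:nf}, the contributions of $\Gamma_0$ and $f(\Gamma_0)$ cancel up to $O(\sigma^{50})$. Also by \eqref{eq:nf}, we may take $\Gamma$ to be a piece of $J=j$ of length $\sigma$, followed by a segment of length $O(\sigma^{50})$. We choose it so that $S(\Gamma)$ starts over the left end of $N$. Then
\[
\int_Nh\,d\theta=O(\sigma^{50}).
\]
Together with \eqref{eq:L1}, this shows that the positive and negative parts of $h$ both have integral at least $c\,\sigma^{23}$ over $N$. Since $N$ has length $\sigma$, the theorem follows.
\end{proof}

\begin{remark}
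The exponent $22$ is not meant to be optimal. What matters is that it is finite and that there are no exceptional values of $\sigma$ or $j$. The relative position of the singular points can change rapidly with these parameters, and they may coincide. Formula \eqref{eq:jump} rules out cancellation in every case.
\end{remark}

\section{Instability of the rest state}\label{sec:inst}

\subsection{Transition chains}\label{sec:chains}

For an invariant circle $\gamma$, let $W^u(\gamma)$ consist of the points $(\zeta,\xi,0)$ with $\zeta\in\gamma$ and $0<\xi<d_0$, and of their images under the exchange of the blocks. We regard it as a subset of the extended phase space, with time taken modulo the forcing period.

We write $\gamma\to\gamma'$ if every neighbourhood of every point of $W^u(\gamma')$ is reached by a solution that starts in $W^u(\gamma)$. We require this solution to have transversal impacts, to keep both scaled actions in $(1/2,2)$, and to take a slow time greater than $1$.

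\begin{lem}\label{lem:chain}
Under the assumptions of Theorem~\ref{thm:split}, after reducing $\sigma_0$, any two invariant circles $\gamma,\gamma'$ in $|I-1|\le\rho$ are joined by a finite chain $\gamma\to\dots\to\gamma'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:KAM}, $\gamma$ and $\gamma'$ lie within $O(\sigma^{23})$ of levels $J=j$ and $J=j'$. Suppose first that $|j-j'|\le\frac12c\,\sigma^{22}$.

The lift of $\gamma$ contains an arc that crosses our rectangle from side to side. The map $S$ is uniformly Lipschitz. So, by Theorem~\ref{thm:split}, the image of this arc has points above $\gamma'$ and points below it. Hence $S(\zeta)\in\gamma'$ for some $\zeta\in\gamma$.

The image under $\TT$ of the unstable leaf of $\zeta$ crosses $W^s$ transversally at $(S(\zeta),0,\eta(\zeta))$. Lemma~\ref{lem:incl} and the symmetry between the blocks give $\gamma\to\gamma'$.

The general case follows, because every band of width $\sigma^{23}$ contains an invariant circle.
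\end{proof}

\subsection{Solutions that leave the rest state}

We now return to the original variables.

\begin{thm}\label{thm:main}
Consider system \eqref{eq:system} under hypothesis C.1.
\begin{enumerate}[a)]
\item The rest state of a single block is Lyapunov stable.
\item Fix $\mu,\omega>0$, and assume that the level $0$ is split for $\nu=\omega/\sqrt\mu$. Then there are $I_1>0$ and a solution that tends to rest as $t\to-\infty$ and on which both actions exceed $I_1$ at some time. In particular, the rest state is Lyapunov unstable.
\item Fix $\nu>0$. Assume C.2 for some $I_1$, and that every level in $[0,I_1]$ is split. Then there is $\mu_0>0$ such that the conclusion of b) holds, with this $I_1$, for all $0<\mu<\mu_0$ and $\omega=\nu\sqrt\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
For a), apply Lemma~\ref{lem:KAM} with $\delta_0=0$ and $\sigma=\delta\sqrt\mu\to0$. The invariant circles generate invariant tori in $(x,y,\vartheta)$ that enclose the rest state and shrink to it. Solutions cannot cross these tori.

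We next check that, in cases b) and c), Lemma~\ref{lem:chain} applies with a single $\rho$ to all $0<\delta\le I_1^{1/3}$, with $\sigma=\delta\sqrt\mu$. In case b), take $\delta_0=0$ and choose $I_1$ small. In case c), cover $[0,I_1^{1/3}]$ by finitely many of the intervals $|\delta-\delta_0|<\rho$, and choose $\mu_0$ small.

Consider the windows of actions
\[
\delta_k^3\,[1-\rho,1+\rho],\qquad\delta_k^3=I_1(1+\rho)^{-k},\quad k\ge0 .
\]
By Lemma~\ref{lem:KAM}, consecutive windows have an invariant circle in common. The first window also contains a circle $\gamma_0$ on which $I>I_1$. Lemma~\ref{lem:chain} gives an infinite chain
\[
\dots\to\gamma_2\to\gamma_1\to\gamma_0
\]
whose actions tend to zero. A circle that lies in two windows has the same unstable leaves in both. Every point of one version of $W^u(\gamma)$ therefore enters the other under the backward flow, and the choice of version does not matter.

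Take a small closed ball $B_0$, centred at a point of $W^u(\gamma_0)$, on which both actions exceed $I_1$. Suppose that $B_n$ is a closed ball centred at a point of $W^u(\gamma_n)$. Some solution from $W^u(\gamma_{n+1})$ enters its interior. By continuity, a small closed ball $B_{n+1}$ around the initial point is carried into $B_n$ by the flow, along solutions with the same bounds on the actions.

The images of the balls $B_n$ in $B_0$ form a decreasing sequence of nonempty compact sets. Take a point in their intersection. Its backward solution passes through every $B_n$. Each passage takes a time at least $1/\sqrt\mu$, so the solution is defined for all negative times. The actions during the $n$-th passage tend to zero, so the solution tends to rest.

Translating this solution by multiples of the forcing period shows instability at every initial time.
\end{proof}

\begin{remark}
Time reversal preserves the hypotheses, through $\varphi(s)\mapsto1-\varphi(-s)$. Moreover, the chain may go up and down at will. So there are also solutions that tend to rest as $t\to+\infty$, and solutions that come arbitrarily close to rest and exceed the level $I_1$ infinitely often.
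\end{remark}

\begin{remark}
Introduce a coefficient of restitution $r$, as in \cite{GHS12}. A finite piece of our solution has finitely many impacts, all transversal, so it persists for $r$ close to $1$. Thus, for every neighbourhood of rest, there is $r_0<1$ such that for $r_0<r\le1$ some solution starting in that neighbourhood exceeds the level $I_1$.
\end{remark}

\begin{remark}
Consider a row of an even number of blocks, with equal springs between neighbours. The motions with the pattern $x_1,x_2,x_2,x_1,x_1,x_2,\dots$ satisfy \eqref{eq:system}. So parts b) and c) hold for every such row.
\end{remark}

\section{Example: two rocking blocks}\label{sec:example}

\subsection{System equations}\label{sec:eqs}

We first compute the phase equation at level $0$ for general $g_\pm$. Put
\[
k=g_+g_-/G,\qquad b=\beta(1-\beta),\qquad\text{where }\beta=g_-/G .
\]
The frozen orbit with impact speed $v$ has $\alpha=2v/k$ and $I=\alpha^3k^2/12$. Hence $m=3I\alpha$.

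We can write $q(\tau)=\alpha^2G\,Q(\tau/\alpha)$, where $Q''=\beta-\mathbf 1_{(0,\beta)}$ on $(0,1)$. Then $U=12I\alpha\,w$, with
\[
b^2w(\varphi)=\int_0^1\big(Q(u)-Q(u-\varphi)\big)^2du .
\]
The function $w$ is even, and $w(0)=0$, $w''(0)=1/6$. For $0\le\varphi\le1$,
\[
b^2w^{(4)}=-2\int_0^1Q''(u)Q''(u-\varphi)\,du=-2\big(b-\varphi+(\varphi-\beta)_++(\varphi-1+\beta)_+\big).
\]
Therefore
\begin{equation}\label{eq:w}
w=\frac{\varphi^2}{12}-\frac{\varphi^4}{12b}+\frac{\varphi^5-(\varphi-\beta)_+^5-(\varphi-1+\beta)_+^5}{60b^2}.
\end{equation}
At fixed $I$, the period $\alpha$ is proportional to $k^{-2/3}$. So, up to a constant factor, the phase equation at level $0$ has the Lagrangian
\begin{equation}\label{eq:L}
\mathcal L=k^{-2/3}\Big(\tfrac12(d\varphi/ds)^2+4w\Big).
\end{equation}

For system \eqref{eq:blocks} we have $V=|x|-x^2/2+ax$, with $a=\varepsilon\cos\vartheta$. Thus
\[
g_\pm=1\pm a,\qquad\beta=\frac{1-a}2,\qquad k=2b=\frac{1-a^2}2 ,
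\]
and C.1 means $|\varepsilon|<1$. In the original variables, the frozen orbit with impact speed $v<1-|a|$ has period
\begin{equation}\label{eq:period}
\alpha=2\operatorname{artanh}\frac v{1+a}+2\operatorname{artanh}\frac v{1-a},
\end{equation}
which has positive derivative in $v$. For $v>1-|a|$ the frozen block overturns.

Let $I_*(\varepsilon)$ be the minimum, over $|a|\le|\varepsilon|$, of the area filled by these periodic orbits. We call it the \emph{overturning threshold}. Hypothesis C.2 holds for every $I_1<I_*(\varepsilon)$. As $\varepsilon\to0$, the threshold tends to $2$, the area inside the heteroclinic cycle of the unforced block.

\subsection{Instability and growth towards overturning}

\begin{thm}\label{thm:blocks}
Consider system \eqref{eq:blocks} with $\mu,\omega>0$, and let $\nu=\omega/\sqrt\mu$.
\begin{enumerate}[a)]
\item There is a finite set $\mathcal N\subset(0,\infty)$ such that, if $\nu\notin\mathcal N$, the conclusion of Theorem~\ref{thm:main}\,b) holds for all $0<|\varepsilon|<\varepsilon_0(\nu)$.
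\item The same conclusion holds for every $0<|\varepsilon|<1$ and all $0<\nu<\nu_0(\varepsilon)$.
\item Let $\varepsilon\in(0,1)$ lie outside a certain countable set, and let $0<I_1<I_*(\varepsilon)$. For every sufficiently small $\nu>0$ there is $\mu_0>0$ with the following property. If $0<\mu<\mu_0$ and $\omega=\nu\sqrt\mu$, some solution tends to rest as $t\to-\infty$ and has both actions above $I_1$ at some time.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to show that the relevant levels are split. We use the Melnikov method, in its classical form \cite{GH83} for a) and in its form for slowly varying systems \cite{Pal86} for b) and c).

When $\varepsilon\nu=0$, equation \eqref{eq:phase} has a separatrix from $\varphi=0$ to $\varphi=1$ on which $p>0$. Suppose that $\varepsilon$ or $\nu$ is small. The unstable manifold of $\varphi=0$ and the stable manifold of $\varphi=1$ then meet the section $\varphi=1/2$ near this separatrix. Let $D(\vartheta_0)$ be the difference between their values of $K=p^2/(2m)-U$ on this section, at the phase $\vartheta_0$. Since $K$ vanishes at both ends,
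\begin{equation}\label{eq:D}
D(\vartheta_0)=\nu\int_{-\infty}^{\infty}\partial_\vartheta K\,ds ,
\end{equation}
where the integral is taken along the two half solutions.

The vector field is $C^3$, so $D$ is $C^3$ in $(\vartheta_0,\varepsilon,\nu,\delta)$. A simple zero of $D$ gives H.1 and H.2. It also gives H.3, because $d\beta/ds=O(\varepsilon\nu)$, while $d\varphi/ds$ is bounded below away from the ends.

a) Take $\delta=0$. For $0\le\varphi\le1/2$, formula \eqref{eq:w} gives $w=w_0+a^2w_1+o(a^2)$, where
\[
w_0=\frac{\varphi^2}{12}-\frac{\varphi^4}3+\frac{4\varphi^5}{15},\qquad w_1=-\frac{\varphi^4}3+\frac{8\varphi^5}{15}.
\]
Let $\varphi_0(s)$ be the unperturbed separatrix, with $\varphi_0(0)=1/2$. It satisfies $(d\varphi_0/ds)^2=8w_0$. Along it, the coefficient of $a^2$ in \eqref{eq:L} is a positive multiple of
\[
\psi(\varphi)=9\Big(\frac43w_0+w_1\Big)=\varphi^2-7\varphi^4+8\varphi^5 ,
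\]
extended by $\psi(1-\varphi)=\psi(\varphi)$. The polynomial $1-7\varphi^2+8\varphi^3$ decreases from $1$ to $1/4$ on $[0,1/2]$, so $\psi>0$ on $(0,1)$.

The function $D$ is even in $\varepsilon$ and vanishes at $\varepsilon=0$. So $D/\varepsilon^2$ converges in $C^1$ as $\varepsilon\to0$. By \eqref{eq:D}, the limit is a nonzero multiple of $\mathcal M(\nu)\sin2\vartheta_0$, where
\[
\mathcal M(\nu)=\int_{-\infty}^\infty\psi(\varphi_0(s))\cos(2\nu s)\,ds .
\]
The integrand decays exponentially, so $\mathcal M$ is analytic, and $\mathcal M(0)>0$.

The even function $\psi\circ\varphi_0$ is $C^2$, and it is smooth on each side of $s=0$. Its third derivative jumps there, because $\psi'(1/2)=0$, $\varphi_0''(0)=0$ and $\psi'''(\frac12^-)=36$. Repeated integration by parts shows that $\nu^4\mathcal M(\nu)$ has a nonzero limit as $\nu\to\infty$. Thus $\mathcal M$ has finitely many positive zeros, and we take them as $\mathcal N$.

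b) As $\nu\to0$, the quotient $D/\nu$ converges in $C^1$, locally uniformly in $\delta$. By \eqref{eq:D}, the limit is $-\partial_\vartheta A(\varepsilon\cos\vartheta,\delta)$, where
\[
A(a,\delta)=\int_0^1\sqrt{2mU}\,d\varphi
\]
is the action of the frozen separatrix. The function $A$ is even in $a$. Hence the limit has a simple zero at $\vartheta=\pi/2$ if $\partial_a^2A(0,\delta)\ne0$. It has a simple zero at $\vartheta=0$ if $\partial_aA(\varepsilon,\delta)\ne0$.

By \eqref{eq:L}, $\partial_a^2A(0,0)$ is a positive multiple of $\int_0^{1/2}\psi\,w_0^{-1/2}d\varphi$, which is positive. This proves b).

c) The function $U$ is analytic in $(\varphi,a,\delta)$ on each of the pieces cut out by $\varphi=\beta$ and $\varphi=1-\beta$. The quotient $U/\varphi^2$ is analytic and positive up to $\varphi=0$, and $U$ is symmetric about $\varphi=1/2$.

For $a=0$ we have $\beta=1/2$, so $\partial_a^2A(0,\delta)$ is analytic for $0\le\delta^3<2$. It does not vanish at $\delta=0$, so its set of zeros $\mathcal Z$ is countable.

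Fix $\delta\in\mathcal Z$. Let $a_*\in(0,1)$ be the first value of $a$ at which the area filled by the frozen periodic orbits drops to $\delta^3$. By \eqref{eq:period}, $\beta<1/2$ for $0<a<a_*$. So $A(\cdot,\delta)$ is analytic and positive on this interval.

As $a\to a_*$, the quantity $d=1-a-v$ tends to zero. By \eqref{eq:period}, $\alpha=O(\log(1/d))$ and $\partial_E\alpha\ge c/d$. Hence $m=\alpha^3/\partial_E\alpha\to0$. Since $U$ stays bounded, $A\to0$. So $A(\cdot,\delta)$ is not constant, and it has countably many critical points.

We exclude these values of $\varepsilon$, for all $\delta\in\mathcal Z$. For any other $\varepsilon$, one of the two conditions in b) holds at each $\delta\in[0,I_1^{1/3}]$. By compactness, all the levels in $[0,I_1]$ are split when $\nu$ is small enough, and Theorem~\ref{thm:main}\,c) applies.
\end{proof}

\begin{remark}
Parts a) and b) do not need the slender block approximation. For the full nonlinear equation in \cite[\S5]{GHS12}, with slenderness angle $\varpi\in(0,\pi/2)$, one has
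\[
g_\pm=\frac{\sin\varpi}{\varpi}\big(1\pm\varepsilon\varpi\cot\varpi\,\cos\vartheta\big).
\]
The phase equation at level $0$ is the same, with $\varepsilon$ replaced by $\varepsilon\varpi\cot\varpi$.
\end{remark}

\begin{remark}
Part c) stops short of overturning itself, because the period diverges at the threshold and our estimates are not uniform there. We also make no claim about the measure of the growing solutions, about the time they need, or about blocks that are not identical.
\end{remark}

\end{document}
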